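# A short proof of the law of large numbers for the maximum of the Ginibre characteristic polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambert proved that the maximum of the centred log-characteristic polynomial of an $N\times N$ complex Ginibre matrix, over any disc $|z|\le r<1$, is $(1/\sqrt2+o(1))\log N$ in probability. We give a short, self-contained proof. Its only random-matrix input is the determinantal form of the eigenvalue density. The main step is a two-sided bound on the one-point density of the exponentially tilted ensemble. One side is the Cauchy–Schwarz inequality, and the other comes from testing against a single exponential function. This bound gives Gaussian asymptotics for Laplace transforms almost down to the microscopic scale. A first and a second moment computation then give the theorem.

## 1. Introduction

Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of an $N\times N$ matrix with independent centred complex Gaussian entries of variance $1/N$. Writing $dx$ for area measure on $\mathbb C$, put
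$$
\Psi_N(z)=\sum_{\ell=1}^N\log|z-\lambda_\ell|-\frac N\pi\int_{|x|\le1}\log|z-x|\,dx .
$$

**Theorem 1.** *Fix $0<r<1$. There is a constant $C$ such that, with probability tending to $1$ as $N\to\infty$,*
$$
-C\sqrt{\log N\,\log\log N}\;\le\;\max_{|z|\le r}\Psi_N(z)-\frac{\log N}{\sqrt2}\;\le\; C\sqrt{\log N}.
$$
*In particular, for every $\epsilon>0$,*
$$
\lim_{N\to\infty}\mathbb P\Big[\frac{1-\epsilon}{\sqrt2}\log N\le\max_{|z|\le r}\Psi_N(z)\le\frac{1+\epsilon}{\sqrt2}\log N\Big]=1 .
$$

The second statement is the main theorem of Lambert [14, Theorem 1.1].

### Previous proofs

Lambert's upper bound uses the moment asymptotics of Webb and Wong [20], which come from a Riemann–Hilbert analysis. His lower bound has three stages:

1. He approximates the correlation kernel of a tilted ensemble near the diagonal, using Hörmander's $\bar\partial$-estimate.
2. Following Ameur, Hedenmalm and Makarov [2], he inserts this approximation into a Ward identity and bounds three error terms. This gives the Laplace transforms of mesoscopic linear statistics.
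3. He deduces convergence to Gaussian multiplicative chaos from [16], and then the lower bound from [8].

Later work proves more general or finer results, with substantial machinery.

- Lambert, Leblé and Zeitouni [15] treat Coulomb gases at every temperature, using local laws, a transport method and multiplicative chaos. Peilen [17] extends their result to general potentials.
- Cipolloni and Landon [6] treat matrices with i.i.d. entries, using Dyson Brownian motion, multi-resolvent local laws and a second moment method.
- The lower bound also follows from convergence of the unsmoothed characteristic polynomial to multiplicative chaos. Bourgade, Dubach, Hartung and Keles [4] prove this through Fisher–Hartwig asymptotics, and Cipolloni and Landon [7] prove it dynamically. Cai, Fang and Guo [5] treat the critical exponent.

### What is new

The contribution of this paper is the proof, and in particular the inequality (4) below. It determines the one-point density of the tilted ensemble *including its first correction term*. That correction is what the Laplace transform requires, so we need no Ward identity, no off-diagonal kernel estimate and no $\bar\partial$-estimate.

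The resulting Proposition 2 is non-asymptotic and remains useful at scales only slightly above the eigenvalue spacing. It therefore gives the upper bound as well, replacing the Riemann–Hilbert input. For the lower bound, one second moment computation at the critical exponent replaces the theory of multiplicative chaos. No result from the papers discussed above is used. The error terms in Theorem 1 are a by-product, and we do not claim that they are the best obtainable.

Several ideas are borrowed.

- Differentiating the logarithm of the Laplace transform is Johansson's method [12].
- Bounding a Bergman function by the mean value property and by peak functions is classical; see [1, 19]. Integrating its two-term expansion to obtain the asymptotics of a Gram determinant is familiar in Kähler geometry [9].
- The smoothed logarithms and the use of subharmonicity are as in [14, 15].
- The truncated second moment argument is a variant of those of Berestycki [3] and Kistler [13].

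## 2. Notation and standard facts

We work with $\zeta_\ell=\sqrt N\lambda_\ell$, the eigenvalues of a matrix $M$ with independent standard complex Gaussian entries. Let $D(z,s)$ be the closed disc with centre $z$ and radius $s$. Set
$$
d\mu=\frac1\pi e^{-|x|^2}dx,\qquad
X(f)=\sum_{\ell=1}^N f(\zeta_\ell)-\frac1\pi\int_{D(0,\sqrt N)}f\,dx,\qquad
\langle f,g\rangle=\frac1{4\pi}\int\nabla f\cdot\nabla g\,dx .
$$
Since $X(1)=0$,
$$
\Phi(z):=X(\log|\cdot-z|)=\Psi_N(z/\sqrt N).
$$
So we must estimate the maximum of $\Phi$ on $D(0,r\sqrt N)$.

Throughout, $N$ is large. The positive constants $C,c$ may change from line to line. They and the constants in $O(\cdot)$ depend only on parameters declared fixed.

The law of $(\zeta_\ell)$ is proportional to $\prod_{\ell<\ell'}|\zeta_\ell-\zeta_{\ell'}|^2\prod_\ell d\mu(\zeta_\ell)$ [10]. For bounded real $f$, tilting this law by $e^{X(f)}$ replaces $\mu$ by $e^f\mu$. Write $\|F\|_f^2=\int|F|^2e^f\,d\mu$. The tilted process is determinantal with respect to $e^f\mu$. Its kernel $K_f$ is the reproducing kernel of the polynomials of degree $<N$ with norm $\|\cdot\|_f$ [11, Chapter 4].

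We use two textbook consequences. First, the tilted one-point density with respect to area is
$$
u_f(x)=\frac1\pi e^{f(x)-|x|^2}K_f(x,x)=\frac1\pi e^{f(x)-|x|^2}\max_{\deg p<N,\ p\neq0}\frac{|p(x)|^2}{\|p\|_f^2}. \tag{1}
$$
Second, for the untilted process and Lipschitz $F$,
$$
\operatorname{Var}X(F)=\frac12\iint|F(x)-F(y)|^2\,|K_0(x,y)|^2\,d\mu(x)\,d\mu(y). \tag{2}
$$

## 3. The Laplace transform

The next proposition is a quantitative form, in the bulk, of the central limit theorem of Rider and Virág [18].

**Proposition 2.** *Fix $0<\rho<1$ and $A>0$. For all large $N$, and every smooth real $f$ supported in $D(0,\rho\sqrt N)$ with $|\nabla f|\le A$,*
$$
\Big|\log\mathbb E\,e^{X(f)}-\tfrac12\langle f,f\rangle\Big|\le C\,(1+\|f\|_\infty)\int|\nabla^2f|^2\,dx+Ce^{-cN}. \tag{3}
$$

**Proof.** For $x,y\in\mathbb C$ define
$$
R_x(y)=f(x+y)-f(x)-\nabla f(x)\cdot y,\qquad J_\pm(x)=\int e^{\pm R_x(y)}\,d\mu(y).
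$$
Since $|R_x(y)|\le2A|y|$, we have $c\le J_\pm\le C$. Note also that $\|f\|_\infty\le A\sqrt N$.

*Step 1: the key inequality.* We claim that for $|x|\le\rho\sqrt N$,
$$
\frac1{J_+(x)}-Ce^{-cN}\;\le\;\pi u_f(x)\;\le\;J_-(x). \tag{4}
$$
Fix such an $x$. Put $\omega=e^{f(x)-|x|^2}$ and $\beta=\bar x-\partial f(x)$, where $\partial=\frac12(\partial_1-\mathrm i\partial_2)$. Then
$$
f(x+y)-|x+y|^2=f(x)-|x|^2-2\operatorname{Re}(\beta y)+R_x(y)-|y|^2 .
$$
Hence, for every entire $F$ with $\|F\|_f<\infty$,
$$
\|F\|_f^2=\omega\int\big|F(x+y)e^{-\beta y}\big|^2\,e^{R_x(y)}\,d\mu(y). \tag{5}
$$
By the mean value property, $F(x)=\int F(x+y)e^{-\beta y}\,d\mu(y)$. The Cauchy–Schwarz inequality and (5) give
$$
\omega|F(x)|^2\le J_-\|F\|_f^2 . \tag{6}
$$
By (1), this proves the upper bound in (4).

For the lower bound take $F(y)=e^{\beta y}$. Then (5) reads $\omega|F(x)|^2=\|F\|_f^2/J_+$, so it only remains to replace $F$ by its Taylor polynomial $p(y)=\sum_{\ell<N}(\beta y)^\ell/\ell!$.

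The monomials are orthogonal in $L^2(\mu)$, with $\|y^\ell\|_0^2=\ell!$. Also $|\beta|^2\le(\rho\sqrt N+A)^2\le\rho N$ for large $N$. By the Chernoff bound for the Poisson distribution,
$$
\frac{\|F-p\|_0^2}{\|F\|_0^2}=e^{-|\beta|^2}\sum_{\ell\ge N}\frac{|\beta|^{2\ell}}{\ell!}\le e^{-cN}.
$$
Passing from $\|\cdot\|_0$ to $\|\cdot\|_f$ multiplies this ratio by at most $e^{2A\sqrt N}$. Thus $\delta:=\|F-p\|_f/\|F\|_f\le Ce^{-cN}$. Using (1), and applying (6) to $F-p$, we get
$$
\sqrt{\pi u_f(x)}\ge\frac{\sqrt\omega\,|p(x)|}{\|p\|_f}\ge\frac{J_+^{-1/2}-\delta J_-^{1/2}}{1+\delta}.
$$
This proves (4).

*Step 2: the two bounds agree to first order.* Let
$$
\kappa(x)=\int R_x\,d\mu=(f*\mu)(x)-f(x),\qquad \eta(x)=\int R_x(y)^2e^{2A|y|}\,d\mu(y).
$$
The inequality $e^s\le1+s+s^2e^{|s|}$ gives $J_\pm\le1\pm\kappa+\eta$. Since $1/J_+\ge2-J_+$, it follows from (4) that
$$
\big|\pi u_f-1-(f-f*\mu)\big|\le\eta+Ce^{-cN}\qquad\text{on }D(0,\rho\sqrt N). \tag{7}
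$$
By Taylor's formula, $R_x(y)^2\le|y|^4\int_0^1|\nabla^2f(x+sy)|^2\,ds$. Integrating first in $x$ gives
$$
\int\eta\,dx\le C\int|\nabla^2f|^2\,dx .
$$

*Step 3: integration.* For $0\le t\le1$, apply Step 2 to $tf$:
$$
\frac d{dt}\log\mathbb E\,e^{tX(f)}=\int f\Big(u_{tf}-\frac1\pi\Big)dx=\frac t\pi\int f\,(f-f*\mu)\,dx+O\Big(\|f\|_\infty\int|\nabla^2f|^2\,dx+e^{-cN}\Big).
$$
The Fourier multiplier of $f\mapsto f-f*\mu$ is $1-e^{-|\xi|^2/4}=|\xi|^2/4+O(|\xi|^4)$. By Plancherel's theorem,
$$
\frac1\pi\int f\,(f-f*\mu)\,dx=\langle f,f\rangle+O\Big(\int|\nabla^2f|^2\,dx\Big).
$$
Integrating over $t\in[0,1]$ gives (3). ∎

## 4. Smoothing the logarithm

Fix $r\in(0,1)$. Fix also a smooth probability density $\theta$ with compact support in $(-1,0)$, and let $\Theta$ be its distribution function. For real $j\ge0$, define the logarithm and the field smoothed at scale $e^j$:
$$
L_j^z(x)=\int\max\big(\log|x-z|,\;j+t\big)\,\theta(t)\,dt,\qquad \Phi_j(z)=X(L_j^z).
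$$
The mean of $\log|x-y|$ over the circle $|y-z|=e^s$ is $\max(\log|x-z|,s)$. Therefore
$$
\Phi_j(z)=\int\Phi(z+y)\,\nu_j(y)\,dy,\qquad \nu_j(y)=\frac{\theta(\log|y|-j)}{2\pi|y|^2}. \tag{8}
$$
Here $\nu_j$ is a probability density supported in $D(0,e^j)$, and $\nu_j\le C$.

We have $L_j^z(x)=j+L_0^0(e^{-j}(x-z))$. The function $L_0^0$ is smooth, and $L_0^0\ge\log|\cdot|$ with equality outside the unit disc. In particular, $L_j^z-\log|\cdot-z|$ is nonnegative with integral $O(e^{2j})$, which gives
$$
\Phi(z)\le\Phi_j(z)+Ce^{2j}. \tag{9}
$$
The same scaling gives
$$
|\nabla^qL_j^z(x)|\le C\,(e^j+|x-z|)^{-q},\qquad q=1,2,3. \tag{10}
$$

### Increments

Put $g_{i,j}^z=L_i^z-L_j^z$, so that $X(g_{i,j}^z)=\Phi_i(z)-\Phi_j(z)$. For $i\le j$, this function is supported in $D(z,e^j)$ and satisfies $|g^z_{i,j}|\le j-i$. Its gradient is
$$
\nabla g_{i,j}^z(x)=\big[\Theta(s-i)-\Theta(s-j)\big]\,\frac{x-z}{|x-z|^2},\qquad s=\log|x-z| .
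$$
The bracket lies in $[0,1]$, and it equals $\mathbf 1_{[i,j]}(s)$ outside two intervals of length one. So for $i\le j$ and $i'\le j'$, polar coordinates give
$$
\langle g_{i,j}^z,g_{i',j'}^z\rangle=\tfrac12\,\big|[i,j]\cap[i',j']\big|+O(1). \tag{11}
$$
If $|z-w|\ge2e^j$, then $|\nabla g^w_{i',j'}|\le e^{-j}$ on $D(z,e^j)$, and hence
$$
\big|\langle g_{i,j}^z,g_{i',j'}^w\rangle\big|\le\frac1{4\pi}\int_{D(z,e^j)}\frac{e^{-j}}{|x-z|}\,dx=\frac12 . \tag{12}
$$

Now set
$$
n=\Big\lfloor\log\frac{(1-r)\sqrt N}{3}\Big\rfloor=\frac12\log N+O(1),\qquad B=D(0,r\sqrt N+e^n),\qquad\gamma=\sqrt8 .
$$
Note that $\sqrt2\,n=(\log N)/\sqrt2+O(1)$.

Let $0\le k\le n$, and consider
$$
f=t\,g_{i,j}^z+t'g_{i',j'}^w,\qquad |t|,|t'|\le\gamma,\quad z,w\in B,\quad i,j,i',j'\in[k,n].
$$
Such an $f$ is supported in $D(0,\frac{2+r}3\sqrt N)$, and $\|f\|_\infty\le Cn$. By (10), $|\nabla f|\le C$ and $\int|\nabla^2f|^2\,dx\le Ce^{-2k}$. So Proposition 2 gives, uniformly over these $f$,
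$$
\log\mathbb E\,e^{X(f)}=\tfrac12\langle f,f\rangle+O(ne^{-2k}). \tag{13}
$$

### The coarsest scale

**Lemma 3.** *Let $H=\max_{z\in B}|\Phi_n(z)|$. Then $\mathbb EH^2\le C$. In particular, $H\le\sqrt n$ with probability tending to $1$.*

**Proof.** We first show that $\mathbb EX(F)^2\le2N$ for every real $1$-Lipschitz $F$. Comparing (2) for $F$ with (2) for the function $x\mapsto x$ gives
$$
\operatorname{Var}X(F)\le\mathbb E|\operatorname{Tr}M|^2=N .
$$
The mean is $\mathbb EX(F)=\int F\tau\,dx$, where
$$
\tau(x)=u_0(x)-\frac1\pi\mathbf 1_{|x|\le\sqrt N},\qquad u_0(x)=\frac1\pi e^{-|x|^2}\sum_{\ell<N}\frac{|x|^{2\ell}}{\ell!}\in\Big[0,\frac1\pi\Big].
$$
The function $\tau$ is radial with integral zero, so $\int F(\sqrt N x/|x|)\,\tau(x)\,dx=0$. It also has the sign of $|x|^2-N$. Therefore
$$
|\mathbb EX(F)|\le\int\big||x|-\sqrt N\big|\,|\tau|\,dx\le\frac1{\sqrt N}\int(|x|^2-N)\,\tau\,dx=\frac1{\sqrt N}\Big(\frac{N(N+1)}2-\frac{N^2}2\Big)=\frac{\sqrt N}2 .
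$$
This proves the claim.

Now let $h(z)=\Phi_n(\sqrt Nz)$. By (10), each partial derivative of $h$ of order $0$, $1$ or $2$, at any point, has the form $X(F)$ with $F$ Lipschitz of constant at most $C/\sqrt N$. So each has second moment at most $C$. The Sobolev inequality $\|h\|_\infty\le C\|h\|_{W^{2,2}}$ on the unit disc completes the proof. ∎

## 5. The upper bound

Take $k=\frac14\log n$, so that $e^{2k}=ne^{-2k}=\sqrt n$. Let $|z|\le r\sqrt N$. Applying (9), then (8), then (9) again, we get
$$
\Phi(z)\le\int\Phi_k(z+y)\,\nu_k(y)\,dy+C\sqrt n\le\int X(g_{k,n}^{z+y})\,\nu_k(y)\,dy+H+C\sqrt n .
$$
By Jensen's inequality and the bound $\nu_k\le C$,
$$
\max_{|z|\le r\sqrt N}\Phi(z)\le\frac1\gamma\log S+H+C\sqrt n,\qquad\text{where } S=\int_Be^{\gamma X(g_{k,n}^w)}\,dw .
$$
Since $|B|\le Ce^{2n}$ and $\gamma^2/4=2$, estimates (11) and (13) give $\mathbb ES\le e^{4n+C\sqrt n}$. By Markov's inequality, $S\le e^{\sqrt n}\,\mathbb ES$ with probability tending to $1$. Together with Lemma 3, this shows that with probability tending to $1$,
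$$
\max_{|z|\le r\sqrt N}\Phi(z)\le\frac{4n}\gamma+C\sqrt n=\sqrt2\,n+C\sqrt n .
$$
This is the upper bound in Theorem 1. ∎

## 6. The lower bound

Now take
$$
k=\lceil\log n\rceil,\qquad m=\big\lceil3\sqrt{n\log n}\,\big\rceil,\qquad b=n-m,\qquad U=D(0,r\sqrt N/2).
$$
With this $k$, the error in (13) is $O(1/n)$. We tilt only by the scales between $e^k$ and $e^b$. Leaving out the top $m$ scales makes most pairs of points decorrelate.

For $z\in U$ and integers $j\in[k,n]$, define
$$
Y_j(z)=\Phi_j(z)-\Phi_b(z)=X(g_{j,b}^z),\qquad W(z)=e^{\gamma Y_k(z)-4V}.
$$
Here $V=\langle g_{k,b}^z,g_{k,b}^z\rangle=\frac12(b-k)+O(1)$, which does not depend on $z$. Let $G_z$ be the event
$$
\big|Y_j(z)-\sqrt2\,(b-j)_+\big|\le\frac m2\qquad\text{for all integers }j\in[k,n],
$$
and let
$$
Z=\frac1{|U|}\int_UW(z)\,\mathbf 1_{G_z}\,dz .
$$
We show that $\mathbb EZ\to1$ and $\mathbb EZ^2\le1+o(1)$. All estimates below are uniform in $z,w\in U$ and in $j$.

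**First moment.** By (13), $\mathbb EW(z)=1+o(1)$. By (11), using $g^z_{j,b}=-g^z_{b,j}$ when $j>b$,
$$
\gamma\langle g_{k,b}^z,g_{j,b}^z\rangle=\sqrt2\,(b-j)_++O(1),\qquad\langle g_{j,b}^z,g_{j,b}^z\rangle\le\frac n2+O(1).
$$
So for $|t|\le1$, applying (13) to $\gamma g_{k,b}^z+t\,g_{j,b}^z$ gives
$$
\mathbb E\Big[W(z)\,e^{t(Y_j(z)-\sqrt2(b-j)_+)}\Big]\le Ce^{t^2n/4}.
$$
Use Markov's inequality with $t=\pm m/n$, and sum over $j$:
$$
\mathbb E\big[W(z)\mathbf 1_{G_z^c}\big]\le Cn\,e^{-m^2/(4n)}\le Cn^{-5/4}.
$$
Hence $\mathbb EZ\to1$.

**Second moment.** If $|z-w|\ge2e^b$, the supports of $g_{k,b}^z$ and $g_{k,b}^w$ have disjoint interiors, so $\langle g_{k,b}^z,g_{k,b}^w\rangle=0$. Then (13) gives $\mathbb E[W(z)W(w)]=1+o(1)$. These pairs contribute at most $1+o(1)$ to $\mathbb EZ^2$.

If $|z-w|<2e^b$, let $j$ be the least integer with $j\ge k$ and $|z-w|<2e^{j+1}$. Then $j<b$. Either $j=k$, so that $g_{k,j}^z=0$, or $|z-w|\ge2e^j$, so that (12) applies. In both cases $\langle g_{k,j}^z,g_{k,b}^w\rangle=O(1)$. By (11) and (13),
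$$
\mathbb E\,e^{\gamma X(g_{k,j}^z+g_{k,b}^w)}\le Ce^{2(j-k)+4V}.
$$
On the event $G_z$,
$$
\gamma Y_k(z)=\gamma Y_j(z)+\gamma X(g_{k,j}^z)\le4(b-j)+\sqrt2\,m+\gamma X(g_{k,j}^z).
$$
Since $4V=2(b-k)+O(1)$, the last two displays give
$$
\mathbb E\big[W(z)\mathbf 1_{G_z}W(w)\big]\le Ce^{4(b-j)+\sqrt2m+2(j-k)-4V}\le Ce^{2(b-j)+\sqrt2m}.
$$
The pairs with a given $j$ make up a fraction at most $Ce^{2(j-n)}$ of $U\times U$. So the pairs with $|z-w|<2e^b$ contribute at most
$$
C\sum_{j=k}^{b-1}e^{2(j-n)}\,e^{2(b-j)+\sqrt2m}\le Cn\,e^{-(2-\sqrt2)m}=o(1).
$$
Hence $\mathbb EZ^2\le1+o(1)$.

**Conclusion.** By the Cauchy–Schwarz inequality, $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2\to1$. Together with Lemma 3, this shows that with probability tending to $1$, we have $H\le\sqrt n$ and $G_z$ holds for some $z\in U$. For that $z$,
$$
\Phi_k(z)=Y_k(z)-Y_n(z)+\Phi_n(z)\ge\sqrt2\,(b-k)-m-H\ge\sqrt2\,n-3m .
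$$
By (8), $\Phi_k(z)$ is a weighted average of $\Phi$ over $D(z,e^k)\subset D(0,r\sqrt N)$. Therefore
$$
\max_{|z|\le r\sqrt N}\Phi(z)\ge\sqrt2\,n-3m\ge\frac{\log N}{\sqrt2}-C\sqrt{\log N\,\log\log N}.
$$
This completes the proof of Theorem 1. ∎

## References

1. Y. Ameur, H. Hedenmalm, N. Makarov, *Berezin transform in polynomial Bergman spaces*, Comm. Pure Appl. Math. 63 (2010).
2. Y. Ameur, H. Hedenmalm, N. Makarov, *Random normal matrices and Ward identities*, Ann. Probab. 43 (2015).
3. N. Berestycki, *An elementary approach to Gaussian multiplicative chaos*, Electron. Commun. Probab. 22 (2017).
4. P. Bourgade, G. Dubach, L. Hartung, A. Keles, *Fisher–Hartwig asymptotics for non-Hermitian random matrices*, arXiv:2512.09123.
5. Y. Cai, X. Fang, F. Guo, *Critical characteristic-polynomial chaos for complex iid matrices*, arXiv:2611.01794.
6. G. Cipolloni, B. Landon, *Maximum of the characteristic polynomial of i.i.d. matrices*, Comm. Pure Appl. Math. 78 (2025), 1703–1782.
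7. G. Cipolloni, B. Landon, *Gaussian multiplicative chaos for i.i.d. matrices*, arXiv:2605.29962.
8. T. Claeys, B. Fahs, G. Lambert, C. Webb, *How much can the eigenvalues of a random Hermitian matrix fluctuate?*, Duke Math. J. 170 (2021).
9. S. K. Donaldson, *Scalar curvature and projective embeddings, II*, Q. J. Math. 56 (2005).
10. J. Ginibre, *Statistical ensembles of complex, quaternion, and real matrices*, J. Math. Phys. 6 (1965).
11. J. B. Hough, M. Krishnapur, Y. Peres, B. Virág, *Zeros of Gaussian Analytic Functions and Determinantal Point Processes*, American Mathematical Society, 2009.
12. K. Johansson, *On fluctuations of eigenvalues of random Hermitian matrices*, Duke Math. J. 91 (1998).
13. N. Kistler, *Derrida's random energy models: from spin glasses to the extremes of correlated random fields*, in Lecture Notes in Math. 2143, Springer, 2015.
14. G. Lambert, *Maximum of the characteristic polynomial of the Ginibre ensemble*, Comm. Math. Phys. 378 (2020), 943–985; arXiv:1902.01983.
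15. G. Lambert, T. Leblé, O. Zeitouni, *Law of large numbers for the maximum of the two-dimensional Coulomb gas potential*, arXiv:2303.09912.
16. G. Lambert, D. Ostrovsky, N. Simm, *Subcritical multiplicative chaos for regularized counting statistics from random matrix theory*, Comm. Math. Phys. 360 (2018).
17. L. Peilen, *On the maximum of the potential of a general two-dimensional Coulomb gas*, arXiv:2403.00670.
18. B. Rider, B. Virág, *The noise in the circular law and the Gaussian free field*, Int. Math. Res. Not. (2007).
19. G. Tian, *On a set of polarized Kähler metrics on algebraic manifolds*, J. Differential Geom. 32 (1990).
20. C. Webb, M. D. Wong, *On the moments of the characteristic polynomial of a Ginibre random matrix*, Proc. Lond. Math. Soc. 118 (2019).
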